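\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Smoothing principle for multilinear forms\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a smoothing principle which controls the change of conditional entropy under perturbations that are small in the supremum norm. We use it to remove the dependence on the degree from two estimates for real and complex $m$-linear forms on $\ell_\infty^n$. The first is the weak form of the Bohnenblust--Hille inequality, which we obtain with an absolute constant for all coefficients below $m^{-Cm}$, in every dimension. The second is the dimension blow-up below the critical exponent. In particular, for $n\geq m^{\varepsilon}$ the moduli of the coefficients of every form of norm one add up to at most $C_\varepsilon n^{(m-1)/2}$. Both estimates are sharp up to the constant.
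\end{abstract}

\tableofcontents

\section{Introduction}

An estimate for the coefficients of a multilinear form involves two parameters, the dimension and the degree. Much is known about the first. For bilinear forms, for instance, admissible exponents and blow-up rates in the Hardy--Littlewood inequality are studied in \cite{PSST}. The role of the degree is far less clear, already on $\ell_\infty^n$, and it is the subject of this article.

Let $T$ be an $m$-linear form on $\ell_\infty^n$, and write $T_\ii=T(e_{i_1},\dots,e_{i_m})$ for $\ii\in[n]^m$. The Bohnenblust--Hille inequality \cite{BH} asserts that
\begin{equation}\label{BH}
\Big(\sum_\ii|T_\ii|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\leq B_m\|T\|,
\end{equation}
with $B_m$ independent of $n$. It is usually applied through one of the two consequences in the following problem.

\begin{problem}\label{problem}
Let $\|T\|\leq1$, $K\geq 1$ and $1\leq r\leq\frac{2m}{m+1}$. By \eqref{BH}, the estimates
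\begin{align}
\sum_\ii\min\big\{|T_\ii|^2,K^{-m-1}\big\}&\leq\frac{C}{K},\label{weak}\\
\Big(\sum_\ii|T_\ii|^r\Big)^{\frac1r}&\leq C\,n^{\frac mr-\frac{m+1}{2}}\label{blow}
\end{align}
hold with $C=B_m^2$ and $C=B_m$, respectively. Do they hold with a constant that does not depend on $m$?
\end{problem}

Estimate \eqref{weak} is the weak form of \eqref{BH}. It says that $T$ lies close, in $\ell_2$, to a form with few monomials, and estimates of this kind underlie the learning algorithms of \cite{EI}. For $r=1$, the best factor in \eqref{blow} is the Sidon constant of the $m$-linear monomials. It governs the Gale--Berlekamp switching game in $m$ dimensions \cite{AP} and the classical bias of $m$-player XOR games \cite{Mon}.

Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} proved that $B_m\leq Cm^{0.365}$ for real scalars and $B_m\leq Cm^{0.212}$ for complex scalars. As far as we know, these are still the best bounds in the literature; see \cite{NPSST} for a recent account. For real scalars $B_m\geq2^{1-1/m}$ \cite{DMPS}, and Pellegrino and Teixeira \cite{PT18} conjectured that the constants are bounded. Polynomial bounds have recently been found for polynomials on the polydisc \cite{PT26} and on the Boolean cube \cite{Iv}. All these upper bounds lose a power of the degree.

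We give a positive answer to Problem \ref{problem}, over both fields, when the relevant scale is at least a power of the degree. Our first result, Theorem \ref{thmA}, is that \eqref{weak} holds with an absolute constant, in every dimension, as soon as
\[
K\geq m^{C_0},
\]
where $C_0$ is absolute. The second, Theorem \ref{thmB}, is that for each $\varepsilon>0$ estimate \eqref{blow} holds with a constant depending only on $\varepsilon$ whenever
\[
n\geq m^\varepsilon\qquad\text{and}\qquad 1\leq r\leq\max\Big\{1,\,2-C_1\frac{\log m}{m}\Big\}.
\]
Nothing is assumed about the coefficients of $T$. A classical example shows that neither bound can be improved by more than a constant factor. In particular, for $n\geq m^\varepsilon$ the factor $m^{0.365}$ disappears from the known estimates for the Gale--Berlekamp game and for XOR games. We do not prove that the sequence $(B_m)$ is bounded, and that conjecture remains open.

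The proof in \cite{BPS} lowers the degree one variable at a time, and it pays a Khinchine factor $1+c/k$ at degree $k$. We follow the same iteration, but we write it in terms of entropy, in the spirit of work on the Fourier entropy conjecture \cite{KKLMS,XHan}. Each Khinchine factor then measures the information that the value of one variable reveals about a randomly chosen coefficient. Most of this information can be erased by moving that value slightly in the supremum norm. The smoothing principle shows that all these small moves can be undone together, at the price of a single constant.

The paper is organized as follows. Section \ref{sec2} contains the smoothing principle. In Section \ref{sec3} we describe the random restrictions to which it is applied. Section \ref{sec4} is devoted to \eqref{weak} and Section \ref{sec5} to \eqref{blow}. The last section comments on the range that we leave open.

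\section{The Smoothing Principle}\label{sec2}

Logarithms are natural, and $C$ denotes an absolute constant that may change from line to line. Cubes $\Omega=[-1,1]^N$ carry the normalized Lebesgue measure. If a random vector $\theta\in\Omega$ has density $p$, we put $D(\theta)=\int p\log p\geq0$. For a random variable $I$ with finitely many values, $H(I)$ and $H(I|\theta)$ are its Shannon entropy and conditional entropy, and $D(\theta|I)$ is the mean of $D$ over the conditional laws of $\theta$. Thus
\begin{equation}\label{mutual}
D(\theta|I)=D(\theta)+H(I)-H(I|\theta).
\end{equation}
We also use Gibbs' inequality: if $R_i\geq0$ and $\sum_iR_i\leq B$ on $\Omega$, then
\begin{equation}\label{gibbs}
H(I|\theta)+\E\log R_I(\theta)\leq\log B .
\end{equation}

\begin{definition}
A function $Q\colon\Omega\to[0,\infty)$ is \emph{$(\kappa,M)$-analytic} if it extends holomorphically, with $|Q|\leq e^M$, to the set of points of $\mathbb C^N$ whose distance to $\Omega$ in the supremum norm is less than $\kappa$.
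\end{definition}

For such functions, Gibbs' inequality sees not only $\theta$ but also any uniformly small perturbation of $\theta$.

\begin{theorem}[Smoothing Principle]\label{SP}
Let $0<s\leq1$, $B\geq1$, $M\geq0$ and $0<\tau\leq\kappa/256$. Let $(Q_i)_{i\in\mathcal J}$ be a finite family of $(\kappa,M)$-analytic functions with $\sum_iQ_i^s\leq B$ on $\Omega$. Let $I\in\mathcal J$ and $\theta,\theta'\in\Omega$ be random variables such that $\theta$ has a bounded density, $A=\E\log Q_I(\theta)$ is finite, and $\|\theta-\theta'\|_\infty\leq\tau$ almost surely. Then
\[
sA+\frac{H(I|\theta)+H(I|\theta')}{2}-D(\theta)\leq\log(2B)+M+\frac{C(M-A)}{\log(\kappa/\tau)}+\frac{8\tau}{\kappa}\log|\mathcal J| .
\]
\end{theorem}

The dimension $N$ does not appear, and $\theta'$ may depend on $I$ in any way. The proof reduces the statement to an estimate on segments, as in the dimension-free Remez inequalities of Nazarov, Sodin and Volberg \cite{NSV}. We need two tools. The first is due to Cordero-Erausquin, Sturm and Villani. It is the last theorem of \cite{Vil}, where it is stated as the curvature-dimension condition $CD(0,N)$ for an arbitrary norm. Strict convexity only ensures that geodesics are segments.

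\begin{theorem}[Displacement convexity]\label{CD}
Let $\|\cdot\|$ be a strictly convex norm on $\mathbb R^N$. Any two probability measures on $\Omega$ with bounded densities have a coupling $(X_0,X_1)$ that minimizes $\E\|X_1-X_0\|^2$ and such that $X_t=(1-t)X_0+tX_1$ satisfies
\[
D(X_t)\leq(1-t)D(X_0)+tD(X_1),\qquad0\leq t\leq1.
\]
\end{theorem}

The second is a standard estimate of Cartan type.

\begin{lemma}\label{remez}
Let $\Lambda\geq16$, and let $h$ be holomorphic on $\{|z|<\Lambda\}$, with $|h|\leq1$ and $h(0)\neq0$. Then
\[
\int_0^1\log\frac1{|h(t)|}\,dt\leq\Big(1+\frac C{\log\Lambda}\Big)\log\frac1{|h(0)|}.
\]
\end{lemma}

\begin{proof}
Divide $h$ by the Blaschke factors of its zeros $\zeta$ with $|\zeta|<\sqrt\Lambda$. This gives
\[
-\log|h|=v+\sum_\zeta G_\zeta,\qquad G_\zeta(z)=\log\Big|\frac{\Lambda^2-\bar\zeta z}{\Lambda(z-\zeta)}\Big|,
\]
where $v$ is nonnegative and harmonic on $\{|z|<\sqrt\Lambda\}$. By Harnack's inequality, $v\leq(1+C/\sqrt\Lambda)v(0)$ on $[0,1]$. For each zero we have $G_\zeta(0)\geq\frac12\log\Lambda$ and
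\[
\int_0^1\big(G_\zeta(t)-G_\zeta(0)\big)\,dt\leq\int_0^1\log\frac{2|\zeta|}{|t-\zeta|}\,dt\leq C.
\]
Adding these estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SP}]
Given $\theta'$, draw $\theta''$ from the conditional law of $\theta$, independently of $(I,\theta)$. Then $\theta''$ has the same law as $\theta$, and
\[
\|\theta''-\theta\|_\infty\leq2\tau,\qquad H(I|\theta'')\geq H(I|\theta').
\]
For each value of $I$, apply Theorem \ref{CD} to the conditional laws of $\theta$ and $\theta''$, with the norm $\|u\|^2=\|u\|_\infty^2+\|u\|_2^2/N$. We obtain a triple $(I,X_0,X_1)$ such that $(I,X_0)$ has the law of $(I,\theta)$, the pair $(I,X_1)$ has the law of $(I,\theta'')$, and $\E\|X_1-X_0\|_\infty^2\leq8\tau^2$. By \eqref{mutual}, displacement convexity and $D(X_t)\geq0$,
\begin{equation}\label{lowerH}
H(I|X_t)\geq H(I)-D(X_t|I)\geq(1-t)H(I|\theta)+tH(I|\theta')-D(\theta).
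\end{equation}

Let $\mathcal G$ be the event $\|X_1-X_0\|_\infty^2\leq\kappa\tau$. Its complement has probability at most $8\tau/\kappa$. Inequality \eqref{gibbs}, with $R_i=Q_i^s/B+1/|\mathcal J|$, gives
\[
H(I|X_t)\leq\log(2B)+s\,\E\Big[1_{\mathcal G}\log\frac{e^M}{Q_I(X_t)}\Big]+\frac{8\tau}\kappa\log|\mathcal J|.
\]
On $\mathcal G$, Lemma \ref{remez} applies to $h(z)=e^{-M}Q_I(X_0+z(X_1-X_0))$ with $\Lambda=\sqrt{\kappa/\tau}$. Hence the integral over $t\in[0,1]$ of the last expectation is at most
\[
\Big(1+\frac{C}{\log(\kappa/\tau)}\Big)(M-A).
\]
Comparing with the integral of \eqref{lowerH} completes the proof.
\end{proof}

\section{Entropy along random restrictions}\label{sec3}

From now on the coefficients of $T$ may be complex, but $\|T\|$ is the supremum of $|T|$ over \emph{real} vectors in the unit ball of $\ell_\infty^n$. This does not exceed the usual norm of a complex form, so both fields are covered at once. Parseval's identity gives $\sum_\ii|T_\ii|^2\leq\|T\|^2$. We will use the mixed-norm Bohnenblust--Hille inequality \cite{ABPS}, applied to the real and imaginary parts of $T$: for $1\leq k\leq m$,
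\begin{equation}\label{mixed}
\Big(\sum_{i_1,\dots,i_k}\Big(\sum_{i_{k+1},\dots,i_m}|T_\ii|^2\Big)^{\frac k{k+1}}\Big)^{\frac{k+1}{2k}}\leq2^m\|T\|.
\end{equation}

Fix an odd measurable function $\phi\colon[-1,1]\to[-2,2]$ with mean square one, a number $0<\delta<1$, and put $\tau=7\delta^{1/4}$. We let $\phi$ act on vectors coordinatewise. The next lemma replaces the Khinchine inequality. It uses the Knothe--Rosenblatt coupling.

\begin{lemma}\label{coupling}
Let $w\in\mathbb C^n$ be a unit vector of $\ell_2^n$, and let $\theta\in[-1,1]^n$ have density $|\sum_iw_i\phi(\theta_i)|^2$. Then $D(\theta)\leq49$. Moreover, there is a function $\theta'\in[-1,1]^n$ of $\theta$ such that
\[
\|\theta-\theta'\|_\infty\leq\tau\qquad\text{and}\qquad D(\theta')\leq49\Big(\sum_{|w_i|^2>\delta}|w_i|^2+\sqrt\delta\Big).
\]
\end{lemma}

\begin{proof}
Put $S_k=\sum_{i\leq k}w_i\phi(\theta_i)$ and $r_k=\sum_{i>k}|w_i|^2$. The first $k$ coordinates of $\theta$ have density $Z_k=|S_k|^2+r_k$. The conditional density of $\theta_k$ given the preceding coordinates is therefore $1+\xi_k$, where
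\[
\xi_k=\frac{2\phi(\theta_k)\operatorname{Re}(\overline{S_{k-1}}w_k)+|w_k|^2(\phi(\theta_k)^2-1)}{Z_{k-1}},\qquad|\xi_k|\leq\frac{7|w_k|}{\sqrt{Z_{k-1}}}.
\]
Since $\int(1+\xi_k)\log(1+\xi_k)\leq\int\xi_k^2$ and $\E[1/Z_{k-1}]\leq1$, we get $D(\theta_k|\theta_{<k})\leq49|w_k|^2$. The chain rule gives $D(\theta)\leq49$.

If $|w_k|^2\leq\delta$ and $r_{k-1}\geq\sqrt\delta$, then $|\xi_k|\leq\tau$. In this case set $\theta_k'=\theta_k+\int_{-1}^{\theta_k}\xi_k(u)\,du$. This variable is uniform given $\theta_{<k}$. It lies within $\tau$ of $\theta_k$, because $\xi_k$ has integral zero. For the other indices set $\theta_k'=\theta_k$. By convexity, $D(\theta')\leq\sum_kD(\theta_k'|\theta_{<k})$, and only the other indices contribute to this sum. Those with $r_{k-1}<\sqrt\delta$ carry a total weight $\sum|w_k|^2\leq\sqrt\delta$, and the lemma follows.
\end{proof}

Let $\|T\|\leq1$, and let $\nu$ be a probability measure on $[n]^m$ such that
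\begin{equation}\label{dom}
\nu(\ii)\leq e^L|T_\ii|^2\qquad\text{for all }\ii.
\end{equation}
Necessarily $L\geq0$. Both applications amount to lower bounds for $L$ when $\nu$ has small atoms.

Draw $I=(I(1),\dots,I(m))$ from $\nu$. Independently, draw a uniformly random chain $[m]=E_m\supset\dots\supset E_1$ with $|E_b|=b$, and let $l_b$ be the element of $E_b\setminus E_{b-1}$. We choose vectors $\theta^l\in[-1,1]^n$ for $l=l_m,l_{m-1},\dots$ in turn. At stage $b$ we use the following notation:
\begin{itemize}
\item $I_b$ is the restriction of $I$ to $E_b$, and $\theta_b=(\theta^l)_{l\notin E_b}$;
\item $T^{(b)}$ is the $b$-linear form obtained by putting $\phi(\theta^l)$ in the $l$-th variable of $T$, for each $l\notin E_b$, and $q_b(\ii,\theta_b)=|T^{(b)}_\ii|^2$;
\item for $l\in E_b$, the unit vector $w^l\in\mathbb C^n$ is proportional to the vector of those coefficients of $T^{(b)}$ whose indices agree with $I_b$ outside the position $l$.
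\end{itemize}
To pass to stage $b-1$, draw $\theta^{l_b}$ from the density of Lemma \ref{coupling} with $w=w^{l_b}$, and let $\theta'^{\,l_b}$ be its perturbation. Almost surely $T^{(b)}_{I_b}\neq0$, so the vectors $w^l$ are well defined.

Let $U^l=\{i:|w_i^l|^2>\delta\}$. This set has at most $1/\delta$ elements and does not depend on $I(l)$. We call $l$ \emph{marked} at stage $b$ if $I(l)\in U^l$. With $p_b$ the density of $(I_b,\theta_b)$ given $E_b$, we put
\begin{gather*}
H_b=H(I_b|\theta_b,E_b),\qquad h_b=H\big(I(l_b)\,|\,I_{b-1},\theta_b,E_b,l_b\big),\\
\ell_b=\E\log\frac{p_b}{q_b}(I_b,\theta_b),\qquad g_b=\ell_b-\ell_{b-1},\\
\pi_b=\Prob(l_b\text{ is marked at stage }b),\qquad\eta_b=\E\sum_{i\in U^{l_b}}|w_i^{l_b}|^2 .
\end{gather*}
Note that
\begin{equation}\label{mass}
\E\log q_b=D(\theta_b|E_b)-H_b-\ell_b.
\end{equation}

\begin{lemma}\label{basic}
Given the chain, the density of $(I_b,\theta_b)$ is at most $e^Lq_b$. Moreover,
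\[
0\leq\ell_b\leq L,\qquad g_b\geq0,\qquad\eta_b\leq2\pi_b+2\min\{1,g_b\}.
\]
\end{lemma}

\begin{proof}
Suppose that $(I_b,\theta_b)$ has density $p$, and let $\bar p$ and $\bar q$ be the sums of $p$ and $q_b$ over the index in position $l_b$. After one step the density is $(\bar p/\bar q)\,q_{b-1}$. The first assertion follows from \eqref{dom} by induction, and it implies $\ell_b\leq L$. Since $\sum_\ii\int q_b=\sum_\ii|T_\ii|^2\leq1$, we also have $\ell_b\geq0$.

Now take $p=p_b$. Let $\alpha$ be the conditional law of $I(l_b)$ given $(I_{b-1},\theta_b,E_b,l_b)$, and let $\beta_i=|w^{l_b}_i|^2$. The chain rule for relative entropy gives
\[
\ell_b=\E\log(\bar p/\bar q)+\E\,\mathrm{KL}(\alpha\|\beta).
\]
The first term is at least $\ell_{b-1}$, because forgetting $l_b$ decreases relative entropy. Thus $g_b\geq\E\,\mathrm{KL}(\alpha\|\beta)\geq0$. Finally, $\|\sqrt\alpha-\sqrt\beta\|_2^2\leq\mathrm{KL}(\alpha\|\beta)$, so $\beta(U)\leq2\alpha(U)+2\,\mathrm{KL}(\alpha\|\beta)$ for every set $U$. Take $U=U^{l_b}$, average, and recall that $\eta_b\leq1$.
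\end{proof}

For $a\leq b$ define
\begin{equation}\label{defE}
\cE(a,b)=\sum_{k=a+1}^b\frac{49(\eta_k+\sqrt\delta)}{k-1}.
\end{equation}
If we observe the perturbed vectors in place of the original ones, this is all the entropy per coordinate that can be lost.

\begin{lemma}\label{han}
Let $1\leq a\leq b$, and let $Y=(Y_l)_{l\in E_b}$ be finitely valued functions of $(I_b,\theta_b,E_b)$. For $k\leq b$, let $Y^{k}$ be the restriction of $Y$ to $E_k$, and let $\theta_k'$ be obtained from $\theta_k$ by replacing $\theta^l$ with $\theta'^{\,l}$ for $l\in E_b\setminus E_k$. Then
\[
\frac1aH(Y^a|\theta_a',E_a,E_b)\geq\frac1bH(Y|\theta_b,E_b)-\cE(a,b).
\]
\end{lemma}

\begin{proof}
Given everything up to stage $k$, the element $l_k$ is uniform in $E_k$. Han's inequality \cite{Han} therefore gives
\[
H(Y^{k-1}|\theta_k',E_k,E_b,l_k)\geq\frac{k-1}k\,H(Y^k|\theta_k',E_k,E_b).
\]
By Lemma \ref{coupling}, the mutual information between $\theta'^{\,l_k}$ and all the earlier variables, $l_k$ included, is at most $49(\eta_k+\sqrt\delta)$. So conditioning on $\theta'^{\,l_k}$ lowers the left-hand side by at most this amount. Forgetting $l_k$ afterwards can only raise it. Divide by $k-1$ and iterate.
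\end{proof}

\begin{lemma}\label{parts}
Let $\lambda\in\mathbb R$ and $d_k=\lambda-H_k/k$. For $1\leq a<b\leq m$,
\[
\sum_{k=a+1}^b\frac{\lambda-h_k}k\leq d_b-\frac a{a+1}\,d_a+\sum_{k=a+1}^{b-1}\frac{d_k}{k+1}+49\log\frac ba .
\]
\end{lemma}

\begin{proof}
We have $H(I_{k-1}|\theta_k,E_k,l_k)=H_k-h_k$. By Lemma \ref{coupling}, revealing $\theta^{l_k}$ costs at most $49$, so $H_{k-1}\geq H_k-h_k-49$. Equivalently, $\lambda-h_k\leq kd_k-(k-1)d_{k-1}+49$. Divide by $k$ and sum.
\end{proof}

\section{A Bohnenblust--Hille inequality with an absolute constant}\label{sec4}

\begin{theorem}\label{thmA}
There are absolute constants $C_0\geq 2$ and $C$ with the following property. If $m\geq2$, $K\geq m^{C_0}$ and $T$ is a real or complex $m$-linear form on $\ell_\infty^n$ with $\|T\|\leq1$, then
\[
\sum_\ii\min\big\{|T_\ii|^2,K^{-m-1}\big\}\leq\frac CK .
\]
\end{theorem}

The bound is sharp for every $K$. Indeed, let $(u_{ij})$ be an $n\times n$ matrix with unimodular entries and orthogonal rows. The form with coefficients
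\begin{equation}\label{chain}
n^{-\frac{m+1}2}\,u_{i_1i_2}u_{i_2i_3}\cdots u_{i_{m-1}i_m}
\end{equation}
is a matrix coefficient of a product of unitary matrices and diagonal contractions. Its norm is therefore at most one, over either field; see, for instance, \cite{PSiT}. If we take a real Hadamard matrix whose order $n\in[K,2K)$ is a power of two, the sum in Theorem \ref{thmA} equals $1/n>1/(2K)$.

We will deduce the theorem from the following statement.

\begin{proposition}\label{propA}
Let $m\geq2$, $K\geq m^{C_0}$ and $\|T\|\leq1$. If $\nu$ satisfies \eqref{dom} and $\max\nu\leq K^{-m}$, then $L\geq\log K-C$.
\end{proposition}

\begin{proof}
Put $\lambda=\log K$. We may assume that $L\leq\lambda$. If $m\leq3$, sum the inequality $\nu(\ii)\leq(e^L|T_\ii|^2/K)^{m/(m+1)}$ and use \eqref{mixed}. So let $m\geq4$. The constants $C$ below do not depend on $C_0$, provided that $C_0$ is large.

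By \eqref{mixed} with $k=m$, the indices with $|T_\ii|^2\leq(2K4^m)^{-m-1}$ have $\nu$-measure at most $1/2$. We condition $\nu$ on the other indices and increase $L$ by $\log2$. From now on
\[
L\leq\lambda+1,\qquad H_m\geq m(\lambda-1),\qquad\log|\operatorname{supp}\nu|\leq Cm^2\lambda .
\]

Run the process of Section \ref{sec3} with $\delta=K^{-1/4}$ and $\phi(u)=c_m\tanh(mu)$, where $c_m\leq1+1/m$ makes the mean square equal to one. Then $\|T^{(b)}\|\leq e$ for every $b$. Let $\kappa=m^{-2}$. If $z\in\mathbb C$ lies within $\kappa$ of $[-1,1]$, then $|\operatorname{Re}\phi(z)|\leq1+4/m$ and $|\operatorname{Im}\phi(z)|\leq3/m$. By multilinearity, the extension of $T^{(b)}$ to such arguments has norm at most $e^7$. The function $q_b(\ii,\cdot)$ extends as $T^{(b)}_\ii(z)\overline{T^{(b)}_\ii(\bar z)}$. By Cauchy--Schwarz and Parseval, any sum of these functions over distinct indices $\ii$ is $(\kappa,14)$-analytic.

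Since $\tau=7K^{-1/16}$ and $C_0$ is large, we have
\[
\log(\kappa/\tau)\geq\lambda/20,\qquad\frac{8\tau}\kappa\log|\operatorname{supp}\nu|\leq1.
\]
For families of such sums with $B\leq C$, Theorem \ref{SP} thus takes the form
\begin{equation}\label{SPA}
sA+\frac{H+H'}2-D\leq C+\frac{C(14-A)}\lambda ,
\end{equation}
where $H$, $H'$ and $D$ are the two conditional entropies and the term $D(\theta)$. We write $\cE=\cE(3,m)$ and $d_b=\lambda-H_b/b$.

\medskip\noindent\emph{Step 1: the intermediate stages.} We claim that
\begin{equation}\label{step1}
d_b\leq\cE+C+\frac{C\lambda}b,\qquad3\leq b\leq m.
\end{equation}
We may assume that $H_b\leq b\lambda$. Lemma \ref{han}, started at stage $m$ with $Y=I$, shows that $H'=H(I_b|\theta_b',E_b)$ is at least $b(\lambda-1-\cE)$. Apply \eqref{SPA} given $E_b$, with $s=1$ and $Q_\ii=q_b(\ii,\cdot)$, and average over $E_b$. By \eqref{mass},
\[
\frac{H'-H_b}2\leq\ell_b+C+\frac{C(14+H_b+\ell_b)}\lambda\leq C\lambda+Cb.
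\]
This proves \eqref{step1}.

\medskip\noindent\emph{Step 2: the last three variables.} Condition on $E_3$ and on an arbitrary event $\mathcal A$. Let $P\subset E_3$ have $k\geq1$ elements, and let $J$ be the restriction of $I$ to $P$. Let $Q_j$ be the sum of $q_3(\ii,\cdot)$ over the indices $\ii$ that extend $j$. Let $\theta'$ be any random vector with $\|\theta'-\theta_3\|_\infty\leq\tau$. Under the conditional law, put
\[
H=H(J|\theta_3),\quad H'=H(J|\theta'),\quad D=D(\theta_3),\quad A=\E\log Q_J(\theta_3),
\]
and $\ell=D-H-A$. This last quantity is the relative entropy of $(J,\theta_3)$ with respect to $Q$. Hence Lemma \ref{basic} gives
\begin{equation}\label{ellA}
0\leq\ell\leq L+\log\frac1{\Prob(\mathcal A|E_3)}.
\end{equation}
We claim that
\begin{equation}\label{step2}
H\leq k\ell+C,\qquad H'\leq\max\{k,2\}\,\ell+C+\frac{C\ell}\lambda .
\end{equation}

Take $s=k/(k+1)$. By \eqref{mixed}, applied to $T^{(3)}$, we have $\sum_jQ_j^s\leq C$. Then \eqref{gibbs} yields $sA+H\leq C$, that is,
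\begin{equation}\label{HD}
\frac Hk+D\leq\ell+C.
\end{equation}
This gives the first bound in \eqref{step2}, and also $-A\leq4\ell+C$. Next, \eqref{SPA} reads
\[
\frac{H'}2+\Big(\frac12-s\Big)H-(1-s)D\leq s\ell+C+\frac{C\ell}\lambda .
\]
Adding $1-s$ times \eqref{HD}, we obtain
\[
H'\leq2\ell+\Big(1-\frac2k\Big)H+C+\frac{C\ell}\lambda .
\]
The second bound in \eqref{step2} follows, for each of the values $k=1,2,3$.

Take now $P=E_3$, let $\mathcal A$ be the sure event, and average over $E_3$. The first bound in \eqref{step2} gives $d_3\geq-C$. The second, together with Lemma \ref{han}, gives $\lambda-1-\cE\leq\ell_3+C$. Put $G=\sum_{b=4}^mg_b=\ell_m-\ell_3$. Since $\ell_m\leq L$, we arrive at
\begin{equation}\label{main}
\lambda\leq L-G+\cE+C .
\end{equation}
It remains to show that $\cE\leq G+C$.

\medskip\noindent\emph{Step 3: few positions are marked.} Fix $4\leq b\leq m$, and let $\mathcal M$ be the set of positions marked at stage $b$. For $l\in E_b$, put $Y_l=*$ if $l\in\mathcal M$, and $Y_l=I(l)$ otherwise. We first prove that
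\begin{equation}\label{blank}
\frac1bH(Y|\theta_b,E_b)\geq h_b-\frac{\pi_b\lambda}4-2\log2 .
\end{equation}
In this paragraph we condition on $(\theta_b,E_b)$, and $l$ runs over $E_b$. We write $I_{<l}$ and $I_{\neq l}$ for the corresponding parts of $I_b$, and $\mathrm{MI}$ for mutual information. The chain rule gives
\[
H(Y)\geq\sum_lH(Y_l|I_{<l},\mathcal M)\geq\sum_l\big(H(Y_l|I_{\neq l})-\mathrm{MI}(Y_l;\mathcal M|I_{<l})\big).
\]
The variable $Y_l$ is a function of $I(l)$ and one further bit. So the mutual informations add up to at most
\[
b\log2+\sum_l\mathrm{MI}(I(l);\mathcal M|I_{<l})\leq b\log 2+H(\mathcal M)\leq2b\log2 .
\]
The set $U^l$ is determined by $I_{\neq l}$ and has at most $e^{\lambda/4}$ elements. Therefore
\[
H(Y_l|I_{\neq l})\geq H(I(l)|I_{\neq l})-\Prob(l\in\mathcal M)\,\lambda/4 .
\]
Averaging proves \eqref{blank}.

We now bound $H(Y^3|\theta_3',E_3)$ from above, where $\theta_3'$ is the perturbation started at stage $b$. Condition on the set $P=E_3\setminus\mathcal M$, at a cost of at most $\log8$. Then use \eqref{ellA} and \eqref{step2}, with $\mathcal A$ the event that $P$ takes a given value. The mean of $\log(1/\Prob(\mathcal A|E_3))$ is at most $\log8$. With $k=|P|$, this gives
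\[
\frac13H(Y^3|\theta_3',E_3)\leq\frac\lambda3\,\E\big[1_{k\geq1}\max\{k,2\}\big]+C\leq\Big(1-\frac{\pi_b}2\Big)\lambda+C.
\]
Here we used that $1_{k\geq1}\max\{k,2\}\leq3-\frac12(3-k)$ for $0\leq k\leq3$, and that $\E(3-k)=3\pi_b$. Combining this with \eqref{blank} and Lemma \ref{han}, we find
\begin{equation}\label{step3}
\pi_b\leq\frac4\lambda\big(\lambda-h_b+\cE+C\big).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Lemma \ref{parts}, the bounds $d_m\leq1$ and $d_3\geq-C$, and \eqref{step1} give
\[
\sum_{b=4}^m\frac{\lambda-h_b}b\leq(\cE+C)\log m+C\lambda .
\]
Hence, by \eqref{defE}, Lemma \ref{basic} and \eqref{step3},
\[
\cE\leq C\,\frac{\log m}\lambda\,(\cE+1)+C+C\sum_{b=4}^m\frac{\min\{1,g_b\}}b .
\]
Since $\log m\leq\lambda/C_0$, the first term is at most $(\cE+1)/2$ when $C_0$ is large. In the last term, the indices $b\leq2C$ contribute a constant and the others contribute at most $G/2$. Thus $\cE\leq G+C$, and \eqref{main} yields $L\geq\lambda-C$.
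\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\sigma$ be the sum in the statement. We may assume that $\sigma\geq1/K$. The probability measure $\nu(\ii)=\sigma^{-1}\min\{|T_\ii|^2,K^{-m-1}\}$ satisfies $\max\nu\leq K^{-m}$, and it satisfies \eqref{dom} with $e^{-L}=\sigma$. Proposition \ref{propA} gives $\sigma\leq C/K$.
\end{proof}

If we keep only the coefficients with $|T_\ii|^2>K^{-m-1}$, where $K=C/\epsilon^2$, we obtain the following consequence. By \eqref{chain}, the number of monomials is optimal up to the value of $C$.

\begin{corollary}
Let $m\geq2$, $\|T\|\leq1$ and $0<\epsilon\leq m^{-C_0/2}$. Then $T$ lies within $\epsilon$, in the $\ell_2$ norm of the coefficients, of a form with at most $(C/\epsilon)^{2m}$ monomials.
\end{corollary}

\section{Dimension blow-up, uniformly in the degree}\label{sec5}

\begin{theorem}\label{thmB}
There is an absolute constant $C_1$, and for each $\varepsilon>0$ there is a constant $C_\varepsilon$, with the following property. Let $m\geq2$, $n\geq m^\varepsilon$ and $1\leq r\leq\max\{1,2-C_1\frac{\log m}m\}$. Then every real or complex $m$-linear form $T$ on $\ell_\infty^n$ satisfies
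\[
\Big(\sum_\ii|T_\ii|^r\Big)^{\frac1r}\leq C_\varepsilon\,n^{\frac mr-\frac{m+1}2}\,\|T\|.
\]
\end{theorem}

The form \eqref{chain} shows that $C_\varepsilon$ cannot be replaced by a number less than one. This holds for every $n$ over $\mathbb C$, with the Fourier matrix, and for every order of a Hadamard matrix over $\mathbb R$.

When $n$ is a small power of $m$, we have to apply the Smoothing Principle several times. The restricted forms must then keep norm at most one, so we take $\phi=\operatorname{sgn}$. This function is not analytic. The next lemma provides a substitute, and its proof rests on a reverse hypercontractive inequality in the sense of Borell \cite{Bor}.

\begin{lemma}\label{predictor}
Let $0<\rho\leq1/10$. Let $(f_i)$ be a finite family of multi-affine polynomials in $N$ variables, homogeneous of a common degree at most $b$, with $\sum_i|f_i|^2\leq1$ on $\{-1,1\}^N$. Then there are $(\rho^7,4b\rho)$-analytic functions $Q_i$ with $\sum_iQ_i\leq1$ on $\Omega$ and with the following property. If $x\in\{-1,1\}^N$ and $\theta$ is uniform on $\{\theta\in\Omega:\operatorname{sgn}\theta=x\}$, then
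\[
\E\log Q_i(\theta)\geq\frac1{1-\rho}\big(\log|f_i(x)|^2-12b\rho\big).
\]
\end{lemma}

\begin{proof}
Let $F_i$ be the multi-affine polynomial that equals $|f_i|^2$ on $\{-1,1\}^N$. It is real and has degree at most $2b$. On $\Omega$ we have $F_i\geq0$ and $\sum_iF_i\leq1$. Put
\[
\psi(u)=(1-2\rho)\tanh(u/\rho^5),\qquad Q_i(\theta)=F_i(\psi(\theta)).
\]
If $z$ lies within $\rho^7$ of $\Omega$, then $\psi(z)=y+\sqrt{-1}\,v$ with $\|y\|_\infty\leq1-\rho$ and $\|v\|_\infty\leq2\rho^2$. The polynomial $t\mapsto F_i(y+tv/(2\rho))$ is bounded by one on $[-1,1]$. By Bernstein's inequality, its modulus at $t=2\rho\sqrt{-1}$ is at most $(2\rho+\sqrt{1+4\rho^2})^{2b}\leq e^{4b\rho}$. This proves the analyticity statement.

Fix $x$. Given $\theta$, let $\xi_1,\dots,\xi_N$ be independent signs with means $\psi(\theta_j)$, so that $Q_i(\theta)=\E[F_i(\xi)|\theta]$. Put $s=1-\rho$. We claim that every $F\geq0$ on $\{-1,1\}^N$ satisfies
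\begin{equation}\label{reverse}
\exp\E\log\E[F(\xi)|\theta]\geq\big(\E F(\xi)^s\big)^{1/s}.
\end{equation}

Suppose first that $N=1$. Put $Z=F(\xi)$, $W=\E[Z|\theta]$ and $\Delta=|F(1)-F(-1)|$, and normalize so that $\E Z=1$. Each sign has conditional probability at least $\rho$. Hence $W\geq\rho$, $Z\leq1/\rho$ and $\operatorname{Var}Z\geq\rho\Delta^2/2$. Moreover,
\[
\operatorname{Var}W\leq\frac{\Delta^2}4\int_0^1\big(1-\tanh(u/\rho^5)\big)^2du\leq\frac{\rho^5\Delta^2}4 .
\]
From $\log W\geq W-1-(W-1)^2/W$ we get $\E\log W\geq-\rho^4\Delta^2/4$. On the other hand, Taylor's formula gives
\[
\frac1s\log\E Z^s\leq\frac{\E Z^s-1}s\leq-\frac{1-s}2\,\rho^2\operatorname{Var}Z\leq-\frac{\rho^4\Delta^2}4 .
\]
This is \eqref{reverse} for $N=1$.

For general $N$, recall that the geometric mean is concave. Taking it over $\theta_N$ and using the case $N=1$, we obtain at least
\[
\E\big[(\E_{\xi_N}F^s)^{1/s}\,\big|\,\theta_1,\dots,\theta_{N-1}\big].
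\]
Induction on $N$ finishes the proof of \eqref{reverse}.

Finally, $\E\xi=\gamma x$ for some $\gamma\geq1-3\rho$. Since $F_i\leq1$,
\[
\E F_i(\xi)^s\geq\E|f_i(\xi)|^2\geq|f_i(\gamma x)|^2\geq e^{-12b\rho}|f_i(x)|^2 .
\]
Together with \eqref{reverse}, this proves the lemma.
\end{proof}

\begin{proposition}\label{propB}
Let $m\geq2$, $n\geq m^\varepsilon$ and $\|T\|\leq1$. If $\nu$ satisfies \eqref{dom} and $\max\nu\leq(e/n)^m$, then $L\geq\log n-C_\varepsilon$.
\end{proposition}

\begin{proof}
Put $\lambda=\log n$. We may assume that $L\leq\lambda$. Since $L\geq0$, we may also assume that $n$ is large in terms of $\varepsilon$. Let $0<c\leq\min\{1/200,1/(2C_0)\}$ be an absolute constant, chosen below, and let $a_0=\lceil n^c\rceil\geq\lambda$. If $m\leq a_0$, Proposition \ref{propA} applies with $K=n/e$. So let $m>a_0$.

Run the process of Section \ref{sec3} with $\phi=\operatorname{sgn}$ and $\delta=n^{-1/4}$. Then $\|T^{(b)}\|\leq1$ for every $b$. The densities used in the process depend only on signs. Therefore the moduli of the coordinates of the vectors $\theta^l$ are independent and uniform, and they are independent of $I$, of the chain and of all the signs. The numbers $d_b=\lambda-H_b/b$ are nonnegative, and $d_m\leq1$. We claim that
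\begin{equation}\label{epoch}
d_a\leq2d_b+C\qquad\text{whenever }a_0\leq a\leq b\leq\min\{m,n^ca\}.
\end{equation}

Let $a\leq k<b$, and condition on $(\theta_b,E_b,E_k)$. Let $\vartheta$ collect the vectors $\theta^l$ with $l\in E_b\setminus E_k$, and let $\vartheta'$ collect their perturbations. The coefficients of $T^{(k)}$ are polynomials in $\operatorname{sgn}\vartheta$ of the kind considered in Lemma \ref{predictor}. Let $Q_\ii$ be the functions given by that lemma for $\rho=n^{-1/200}$, and note that $b\rho\leq k$. Denote by $H$, $H'$, $D$ and $A$ the averages, over the conditioning, of the conditional quantities
\[
H(I_k|\vartheta),\qquad H(I_k|\vartheta'),\qquad D(\vartheta),\qquad\E\log Q_{I_k}(\vartheta).
\]
Let $p$ be the density of $\theta_b$ given $(E_b,E_k)$. By Lemma \ref{basic}, the conditional density of $(I_k,\vartheta)$ is at most $e^Lq_k/p(\theta_b)$. Since $\E\log p(\theta_b)\geq0$,
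\[
0\geq\E\log q_k\geq D-H-L\geq-2k\lambda .
\]
Lemma \ref{predictor} now gives $A\geq D-H-Ck$, because $\rho\lambda\leq1$ and $L\leq k$. In particular $A\geq-Ck\lambda$.

Apply Theorem \ref{SP} with $s=B=1$, $\kappa=\rho^7$, $M=4k$ and $|\mathcal J|=n^k$. Here $\kappa/\tau\geq n^{1/50}$, so the right-hand side is at most $Ck$ on average. We get $H'-H\leq Ck$. Since $H_k\geq H$, Lemma \ref{han} with $Y=I_b$ yields
\begin{equation}\label{dk}
d_k\leq d_b+\cE(a,b)+C,\qquad a\leq k\leq b.
\end{equation}

To estimate $\cE(a,b)$, note that $h_k\leq\log2+\pi_k\lambda/4+(1-\pi_k)\lambda$. Hence $\pi_k\leq2(\lambda-h_k+1)/\lambda$. Put $d^*=\max_{a\leq k\leq b}d_k$. Using Lemmas \ref{basic} and \ref{parts}, together with $\sum_kg_k\leq L\leq a$ and $\log(b/a)\leq c\lambda$, we obtain
\[
\cE(a,b)\leq\frac C\lambda\Big(d^*+(d^*+1)\log\frac ba\Big)+C\leq C\Big(c+\frac1\lambda\Big)d^*+C .
\]
The constant $C$ does not depend on $c$. We fix $c$ so small that, for large $n$, the right-hand side is at most $d^*/2+C$. Then \eqref{dk} gives $d^*\leq d_b+d^*/2+C$, which proves \eqref{epoch}.

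Since $m\leq n^{1/\varepsilon}$, at most $1+2/(c\varepsilon)$ applications of \eqref{epoch} lead from $m$ to $a=a_0$. Thus $d_a\leq C_\varepsilon$.

It remains to apply Proposition \ref{propA} to $T^{(a)}$. Let $\mu$ be the conditional law of $I_a$ given $(\theta_a,E_a)$. The random variable $\log(n^a\mu(I_a))$ has mean $ad_a$, and its negative part has mean at most one. Put $K=ne^{-2(d_a+1)}$. By Markov's inequality, $\mu(I_a)\leq K^{-a}$ with probability at least $1/2$. Consequently, with probability at least $1/3$, the set $\{\ii:\mu(\ii)\leq K^{-a}\}$ has $\mu$-measure at least $1/4$. We can therefore fix $(\theta_a,E_a)$ with this property and such that the density of $\theta_a$ given $E_a$ is at least $1/4$ at that point.

Let $\nu'$ be $\mu$ conditioned on this set. By Lemma \ref{basic},
\[
\nu'(\ii)\leq16e^L|T^{(a)}_\ii|^2,\qquad\max\nu'\leq(K/4)^{-a}.
\]
As $n$ is large, $K/4\geq2^{C_0}\sqrt n\geq a^{C_0}$. Proposition \ref{propA} gives $L\geq\log K-C\geq\lambda-C_\varepsilon$.
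\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\|T\|\leq1$ and $C_1=8C_0$. Put $\beta=1-r/2$ and $\alpha=m\beta-r/2$. We must show that $\sum_\ii|T_\ii|^r\leq C_\varepsilon n^\alpha$. For bounded $m$ this follows from \eqref{BH} and H\"older's inequality. So we may assume that $m$, and hence $n$, is large. Then
\[
m\beta\geq4C_0\log m,\qquad\alpha\geq m\beta/2\geq1 .
\]
Write $\Sigma(K)$ for the sum in \eqref{weak}. The coefficients with $|T_\ii|^2\leq K^{-m-1}$ have squares adding up to at most $\Sigma(K)$, and there are at most $K^{m+1}\Sigma(K)$ other coefficients. We use H\"older's inequality in the form
\[
\sum_{\ii\in S}|T_\ii|^r\leq|S|^\beta\Big(\sum_{\ii\in S}|T_\ii|^2\Big)^{r/2}.
\]

Suppose that $n\leq m^{4C_0}$, and let $K=n/e$. As in the proof of Theorem \ref{thmA}, Proposition \ref{propB} gives $\Sigma(K)\leq C_\varepsilon/n$. The coefficients with $|T_\ii|^2\leq K^{-m-1}$ contribute at most $C_\varepsilon n^{m\beta-r/2}=C_\varepsilon n^\alpha$. The others contribute at most $C_\varepsilon n^{m\beta}e^{-m\beta}$. This is at most $C_\varepsilon n^\alpha$, because $m\beta\geq\log n$.

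Suppose now that $n>m^{4C_0}$. Let $K_j=ne^{-j}$ for $0\leq j\leq j_0$, where $m^{C_0}\leq K_{j_0}<em^{C_0}$. By Theorem \ref{thmA}, $\Sigma(K_j)\leq C/K_j$. The coefficients with $|T_\ii|^2\leq K_0^{-m-1}$ contribute at most $Cn^\alpha$. Those with
\[
K_j^{-m-1}<|T_\ii|^2\leq K_{j+1}^{-m-1}
\]
contribute at most $CK_j^\alpha$, and these terms add up to at most $Cn^\alpha$. There remain at most $CK_{j_0}^m\leq Cn^{m/2}$ coefficients, which contribute at most $Cn^{m\beta/2}\leq Cn^\alpha$.
\end{proof}

The case $r=1$ has the following consequences.

\begin{corollary}\label{games}
Let $m\geq2$ and $n\geq m^\varepsilon$.
\begin{itemize}
\item[(a)] For every array of signs $(s_\ii)_{\ii\in[n]^m}$ there are $x^1,\dots,x^m\in\{-1,1\}^n$ such that
\[
\sum_\ii s_\ii\,x^1_{i_1}\cdots x^m_{i_m}\geq C_\varepsilon^{-1}\,n^{\frac{m+1}2}.
\]
\item[(b)] Every $m$-player XOR game with $n$ questions per player has classical bias at least $C_\varepsilon^{-1}n^{-(m-1)/2}$.
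\end{itemize}
Both bounds are sharp, up to the factor $C_\varepsilon$, whenever $n$ is the order of a Hadamard matrix.
\end{corollary}

\begin{proof}
The maximum in (a) is the norm of a real form with $\sum_\ii|T_\ii|=n^m$. The bias in (b) is the norm of a real form with $\sum_\ii|T_\ii|=1$; see \cite{Mon}. Apply Theorem \ref{thmB}. For sharpness, use multiples of \eqref{chain}.
\end{proof}

Part (a) is the Gale--Berlekamp switching game in $m$ dimensions. The lower bound in \cite{AP}, which holds for all $n$, is of order $m^{-0.365}n^{(m+1)/2}$.

\section{Remarks on the remaining range}

Theorem \ref{thmA} reduces the first part of Problem \ref{problem} to the scales $K<m^{C_0}$. Thus, if the constants in the weak Bohnenblust--Hille inequality are unbounded, this can only be caused by coefficients larger than $m^{-Cm}\|T\|$. Our argument treats one scale $K$ at a time. It does not give the sum over scales that would be needed for \eqref{BH} itself, even for the small coefficients.

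The restriction on $K$ enters in two places. First, the perturbation in Lemma \ref{coupling} has size a negative power of $K$, and it must be small compared with the width of the region in which the restricted forms stay bounded. Second, each stage contributes a term $\pi_b/b$ from the marked positions, and Step 4 absorbs these terms only when $\log m$ is a small multiple of $\log K$.

In Section \ref{sec5} the trivial bound $H_b\leq b\log n$ controls the marked positions, and this is what allows us to iterate. The entropy deficit may double in each round, so the constant $C_\varepsilon$ that we obtain is doubly exponential in $1/\varepsilon$. We do not know whether it can be replaced by an absolute constant. That would follow from the boundedness of $(B_m)$.

\end{document}
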